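# Measuring Higgs Boson Self-couplings with a Recoil Asymmetry in 2→3 Vector Boson Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mu^+\mu^-\to\nu\bar\nu W_L^+W_L^-h$ and $\nu\bar\nu hhh$ analytically, at tree level and leading power in $m_W/E$. The dominant Standard Model (SM) amplitudes have one transverse incoming $W$, and we obtain them in closed form. They interfere with the contact amplitude of $c_6(\Phi^\dagger\Phi)^3/\Lambda^2$. The interference cancels in rates, but survives as an asymmetry relative to the total transverse momentum of the bosons. This asymmetry is linear in $c_6$ and grows as $vE/\Lambda^2$. At small momentum fractions it comes within a factor 3.4 of the best precision that any observable could reach. For a 30 TeV muon collider with 100 ab$^{-1}$ and $\Lambda=1$ TeV, the $1\sigma$ range of Chen, Lu and Wu, $-0.23<c_6<0.18$, becomes $|c_6|<0.094$. At linear order in $c_6$ the gain is a factor of seven. For a shift of the quartic Higgs coupling we find $|\delta_4|<0.14$.

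## 1 Introduction

The Higgs mass and the Fermi constant fix the curvature and position of the minimum of the Higgs potential. Its shape must be learned from the self-couplings. Higgs pair production is the standard probe. Longitudinal vector bosons provide another, because the Goldstone bosons share a doublet with the Higgs boson. A modified potential therefore produces contact terms in $2\to3$ vector boson scattering (VBS) [2,3].

Chen, Lu and Wu [1] found $\mathcal A^{\rm BSM}/\mathcal A^{\rm SM}\sim E^2/\Lambda^2$ for these processes when all vector bosons are longitudinal. Their best projection, $-0.23<c_6<0.18$, comes from $W_LW_Lh$ at 30 TeV. A later study with decays, acceptance and reducible backgrounds obtained about $\pm0.35$ [4]. The energy growth was examined for more general potentials in [5], and the muon collider reach on the quartic coupling was computed in [6].

The incoming $W$ bosons, however, cannot be chosen longitudinal. Amplitudes with one transverse $W$ fall only as $1/E$ and dominate the SM rate at wide angles. The rate term linear in $c_6$ then does not grow relative to the SM, and the limits rest mainly on the $c_6^2$ term.

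We have two goals: to compute these transverse amplitudes, and to use their interference with the contact term. Recovering interference from azimuthal angles is an established idea, both for decaying bosons [7] and for incoming bosons tagged by jets or muons [8]. In $WW$ fusion at a lepton collider both tagging particles are neutrinos, so only the sum of their transverse momenta is known. We show that this sum suffices.

Our main results are the amplitudes (6) and (7), the two-sided sensitivity bound (14), and the projections in Table 1. Like those of [1,6], the projections are idealized and include only statistical errors. They rest on the leading-power expansion, and no simulation is used.

Section 2 gives the scalar couplings. Section 3 derives the amplitudes and the cross section. Section 4 constructs the observables and their reach, and Section 5 concludes. The integrals are evaluated in two appendices.

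## 2 Scalar Couplings in SMEFT

### 2.1 Contact Vertices

We add $c_6(\Phi^\dagger\Phi)^3/\Lambda^2$ to the SM Lagrangian, with $\Lambda=1$ TeV and $\Phi=(\phi^+,(v+h+i\phi^0)/\sqrt2)$. Amplitudes are kept to first order in $c_6$. The contact amplitudes are $c_6B$, where [1]

$$B=12v/\Lambda^2\quad(\phi^-\phi^+\to\phi^+\phi^-h),\qquad B=18v/\Lambda^2\quad(\phi^-\phi^+\to hhh).\tag1$$

For $hhh$ we also consider a pure quartic shift, $\Delta V=\delta_4m_h^2h^4/(8v^2)$. Substituting $h\to\sqrt{2\Phi^\dagger\Phi}-v$ gives the contact amplitude $-3m_h^2\delta_4/v^3$. At leading power, $\delta_4$ therefore acts like $c_6=-\delta_4/1.411$.

With $D=\partial-igW^a\tau^a/2-\dots$, the unitary-gauge fields are $W^\pm\pm i\partial\phi^\pm/m_W$. An incoming $W_L^\pm$ is thus equivalent to $\pm\phi^\pm$.

### 2.2 Four-Scalar Amplitudes

In the massless SM, the amplitude for $\Phi_a(1)\Phi_b(2)\to\Phi_c(3)\Phi_d(4)$ is $\delta_{ac}\delta_{bd}X+\delta_{ad}\delta_{bc}\tilde X$, where $\tilde X=X|_{3\leftrightarrow4}$. The quartic vertex and gauge boson exchange give

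$$X=-\frac{m_h^2}{v^2}+\frac{g'^2-g^2}{4}\frac{s-u}{t}+\frac{g^2}{2}\frac{s-t}{u}=g^2\Big(-\alpha-\beta\frac st+\frac su\Big),\tag2$$

$$\alpha=\frac{m_h^2-m_Z^2}{4m_W^2}=0.2828,\qquad\beta=1-\frac{m_Z^2}{2m_W^2}=0.3565 .$$

We use $(m_W,m_Z,m_h,v)=(80.38,91.19,125,246.22)$ GeV. By momentum conservation, $X$ can be written with angle brackets alone:

$$\frac st=-\frac{\langle12\rangle\langle34\rangle}{\langle13\rangle\langle24\rangle},\qquad\frac su=\frac{\langle12\rangle\langle34\rangle}{\langle14\rangle\langle23\rangle}.\tag3$$

## 3 Amplitudes and Cross Sections

### 3.1 Amplitudes with One Transverse Boson

SM amplitudes with an odd number of scalars need a factor of $v$. For three outgoing scalars, the $LL$ and $TT$ initial states therefore give amplitudes of order $v/\hat s$. The $TL$ and $LT$ states give order $1/\sqrt{\hat s}$, and can be computed in the massless theory.

We work in the rest frame of the three bosons, with the $W^-$ (beam 1) along $+z$. Outgoing particle $j$ has a spinor $(u_j,v_j)$, normalized by

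$$|u_j|^2=s_{2j}/\hat s,\qquad|v_j|^2=s_{1j}/\hat s,\qquad s_{ij}=2p_i\cdot p_j .$$

Its direction is $w_j=u_j/v_j=\cot(\theta_j/2)e^{i\varphi_j}$, and beam 2 has $w=0$. Transverse vectors are identified with complex numbers.

**Recursion.** In a two-derivative gauge theory with scalars, a tree amplitude with a gauge boson obeys on-shell recursion under a shift of that boson and a scalar [9]. For positive outgoing helicity, we shift the angle spinor of the $W_T^-$ and the square spinor of the incoming $\phi^+$. There are two kinds of pole.

- At $[2j]=0$, the residue contains the amplitude for two scalars and two equal-helicity vectors, which vanishes.
- At $\langle1j\rangle=0$, the residue is a three-point vertex times a four-scalar amplitude with unshifted angle spinors.

The result is therefore exactly the sum of soft factors multiplying (2), written in the form (3). This structure is familiar from maximally helicity violating amplitudes [10].

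For a transverse polarization vector $\mathbf e$, the soft factor is $p_j\cdot\epsilon/p_j\cdot p_1=-2\,\mathbf e\cdot\mathbf w_j/\sqrt{\hat s}$. The opposite helicity gives the complex conjugate. The amplitude is thus $\mathbf e\cdot\mathbf A_1$, with the real vector

$$A_1=-\frac2{\sqrt{\hat s}}\sum_jw_j\,\mathcal M_4^{(j)}\equiv\frac{g^3}{\sqrt{\hat s}}F.\tag4$$

In $\mathcal M_4^{(j)}$, outgoing leg $j$ is replaced according to

$$\phi^+\to0,\qquad\phi^-\to-\tfrac g2(h-i\phi^0),\qquad h\to\tfrac g2\phi^+ .$$

**The final state $W_L^+W_L^-h$.** Equation (4) gives $g^2F=(w_--w_h)X-w_h\tilde X$. The ratios in $X$ are

$$\frac st=-\frac{w_-(w_+-w_h)}{w_+(w_--w_h)},\qquad\frac su=\frac{w_-(w_+-w_h)}{w_h(w_--w_+)},\tag5$$

and they are interchanged in $\tilde X$. Collecting terms,

$$F=\alpha(2w_h-w_-)+\frac{w_-^2(w_+-w_h)}{w_+(w_--w_+)}\left[\beta+\frac{w_+w_--2w_+w_h+w_h^2}{w_h(w_--w_h)}\right].\tag6$$

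**The final state $hhh$.** Let $j,k,l$ label the Higgs bosons. Then

$$\mathcal M_4^{(j)}=\tfrac{g^3}{2}\big[\tfrac\beta2-\alpha+\tfrac12(\rho+\rho^{-1})\big],\qquad\rho=\frac{w_k(w_j-w_l)}{w_l(w_k-w_j)}.$$

The poles at $w_j=w_k$ cancel in the sum, leaving

$$F=\Big(\alpha-\frac\beta2\Big)(w_j+w_k+w_l)+\frac12\Big(\frac{w_jw_k}{w_l}+\frac{w_kw_l}{w_j}+\frac{w_lw_j}{w_k}\Big).\tag7$$

When beam 2 is the transverse one, charge conjugation and $z\to-z$ give the amplitude $-\mathbf e\cdot\mathbf A_2$. Here $A_2$ is $A_1$ with $w\to1/\bar w$ and the labels $+$ and $-$ interchanged.

### 3.2 Cross Section with Interference

Let $W_i$ carry momentum fraction $x_i$ and transverse momentum $\mathbf k_i$. Write $\bar x_i=1-x_i$ and $\hat s=x_1x_2s$. Let $\delta$ be the ratio of $m_W$ or $|\mathbf k_i|$ to the smallest hard scale.

We use collinear factorization at amplitude level [11]. Up to relative corrections of order $\delta$, the full amplitude is a sum over polarizations of splitting amplitudes times on-shell hard amplitudes.

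For a left-handed current $J$ and light-cone polarization vectors,

$$J\cdot\epsilon_a:J\cdot\epsilon_L=\Big[\big(1-\tfrac x2\big)k_a\mp i\tfrac x2\varepsilon_{ab}k_b\Big]:\big[-\bar xm_W\big].$$

The propagator is proportional to $1/(\mathbf k^2+\bar xm_W^2)$. With the phases of Section 2.1, the number of events is

$$dN=dN_6\,\big|c_6+Y/B\big|^2\,d\pi_1\,d\pi_2\,d\Phi,\tag8$$

$$Y=\sum_{i=1,2}\frac{(1-\frac{x_i}2)\,\mathbf k_i\cdot\mathbf A_i\pm i\frac{x_i}2\,\mathbf k_i\times\mathbf A_i}{\bar x_im_W},\qquad d\pi_i=\frac{\bar x_im_W^2\,d^2k_i}{\pi(\mathbf k_i^2+\bar x_im_W^2)^2}.$$

Both $d\pi_i$ and the massless three-body phase space $d\Phi$ have unit total weight. The normalization is

$$dN_6=\nu\,\bar x_1\bar x_2\frac{dx_1dx_2}{x_1x_2},\qquad\nu=\mathcal L\cdot{\rm BR}\,\Big(\frac{g^2}{16\pi^2}\Big)^2\frac{B^2}{512\pi^3},\tag9$$

with an additional $1/3!$ for $hhh$. Thus $N_6$ is the coefficient of $c_6^2$ in the event count.

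Relative to the SM, the linear term in (8) has size

$$\frac{c_6B}{Y}\sim\frac{c_6\,v\sqrt{\hat s}}{g^3\Lambda^2}.\tag{10}$$

It is odd under $\mathbf k_i\to-\mathbf k_i$. It therefore cancels in any observable that ignores the direction of $\mathbf P=\mathbf k_1+\mathbf k_2$ relative to the hard event. The linear term left in such observables is smaller by a factor $\delta$ and does not grow. The vector $\mathbf P$ is measurable, since it is the total transverse momentum of the three bosons.

## 4 VBS Processes at a Muon Collider

### 4.1 Observables

We require $x_i<0.9$ and apply the cut $\Theta=\Theta(4m_W-|\mathbf P|)$. Each event is weighted by

$$\omega_{WWh}=\frac{p_{Th}\,p_{T+}^2\,p_{T-}^2\sqrt{s_{+-}s_{+h}s_{-h}}}{\hat s^4},\qquad\omega_{hhh}=\frac{p_{Tj}^2\,p_{Tk}^2\,p_{Tl}^2}{\hat s^3}.$$

Momenta are taken in the three-boson rest frame. These weights cancel every pole of $F$ and suppress the collinear regions where the expansion fails. They do not require the $W$ charges to be identified.

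Let $\mathbf n$ be the unit vector along the Higgs transverse momentum in $WWh$, and let brackets denote averages over $d\Phi\,d\pi_1d\pi_2$. We define a weighted rate and a recoil asymmetry:

$$T_+=\frac{\langle\omega\rangle}{\langle\omega^2\rangle}\sum_{\rm events}\omega\Theta,\qquad T_-=\frac{\langle\omega\rangle}{\langle\omega^2\rangle}\sum_{\rm events}\omega\Theta\,{\rm sgn}(\mathbf P\cdot\mathbf n).$$

Appendix A gives the following averages.

| | $\langle\omega\rangle$ | $\langle\omega^2\rangle$ | $J_1=\langle\omega\,\mathbf F\cdot\mathbf n\rangle$ | $J_2=\langle\omega^2\lvert F\rvert^2\rangle$ |
|---|---|---|---|---|
| $WWh$ | $1.4956\times10^{-4}$ | $4.8641\times10^{-8}$ | $3.1771\times10^{-4}$ | $4.7967\times10^{-7}$ |
| $hhh$ | $2.9762\times10^{-4}$ | $1.7481\times10^{-7}$ | not used | $4.261\times10^{-7}$ |

Both $\omega$ and $\mathbf n$ are invariant under the map from $A_1$ to $A_2$, so the two beams have equal averages. Appendix B integrates over the unobserved combination $\mathbf k_1-\mathbf k_2$ and proves

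$$\langle\Theta\rangle\ge0.8677,\qquad\langle\omega\Theta\,{\rm sgn}(\mathbf P\cdot\mathbf n)\,{\rm Re}\,Y\rangle\ge0.900\sqrt{\bar x_1\bar x_2}\,\frac{g^3J_1}{\sqrt{\hat s}},$$

$$\bar x_1\bar x_2\langle\omega^2\Theta|Y|^2\rangle\le K\,\frac{g^6J_2}{\hat s}.\tag{11}$$

Here $K=5/2$ in general, and $K=1.906$ as $x_i\to0$. Since $J_1>0$, a positive $c_6$ favours events with $\mathbf P\cdot\mathbf n>0$.

### 4.2 Bounds on the Sensitivity

Consider $WWh$ in a small cell of $(x_1,x_2)$. A nonzero $c_6$ shifts the mean of $T_+$ by $n_2c_6^2$ and that of $T_-$ by $n_1c_6$. In the SM the two sums are uncorrelated and have a common variance $n_0$. Equations (8) and (11) give

$$n_2\ge0.399\,dN_6,\qquad\frac{n_1^2}{n_0}\ge4\eta\,dN_6,\qquad\eta=\frac{0.81\,J_1^2}{KJ_2}(\bar x_1\bar x_2)^2.\tag{12}$$

We may take $\eta=0.068(\bar x_1\bar x_2)^2$ in general, and $\eta=0.089$ as $x_i\to0$.

To compare with all other analyses, let $T=\sum f(\text{event})$ for an arbitrary function $f$, as in the method of optimal observables [12]. Define

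$$\mathcal S=\frac{|E_{c_6}T-E_0T|}{\sqrt{\max({\rm Var}_0T,\ {\rm Var}_{c_6}T)}}.\tag{13}$$

Then, in any region with $x_i\ll1$, **for every luminosity and every $c_6$**,

$$0.43\,|c_6|\sqrt{N_6}\ \le\ \sup_f\mathcal S\ \le\ 2\,|c_6|\sqrt{N_6}.\tag{14}$$

As $c_6\to0$, the lower coefficient improves to $2\sqrt\eta>0.59$, using $T_-$ alone. This is within a factor 3.4 of the upper bound.

*Upper bound.* Write the amplitude as $\mathcal M=\mathcal M_0+c_6\mathcal M_6$. Then

$$\big||\mathcal M|^2-|\mathcal M_0|^2\big|\le|c_6\mathcal M_6|\,(|\mathcal M|+|\mathcal M_0|).$$

Multiply by $|f|$, integrate, and apply the Cauchy–Schwarz inequality. The result holds even if the neutrinos are observed.

*Lower bound.* In one cell take $T=pT_++qT_-$. The SM and $c_6^2$ densities are even in $\mathbf P$. Minkowski's inequality therefore bounds both standard deviations by $\sqrt{p^2+q^2}\,(\sqrt{n_0}+|c_6|\sqrt{n_2})$. Choosing $(p,q)\propto(n_2c_6^2,\,n_1c_6)$ gives

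$$\mathcal S^2\ge\frac{c_6^2(n_1^2+n_2^2c_6^2)}{(\sqrt{n_0}+|c_6|\sqrt{n_2})^2}\ge\frac{c_6^2}{n_0/n_1^2+1/n_2}\ge\frac{c_6^2\,dN_6}{5.32}.$$

The middle step is Cauchy–Schwarz and the last uses (12). With suitable relative weights the cells add in quadrature, which proves (14).

At leading power, every observable even in $\mathbf P$ has $\mathcal S=O(c_6^2)$. Its reach improves only as $\mathcal L^{-1/4}$ once the background is appreciable. The asymmetry keeps the optimal scaling $\mathcal L^{-1/2}$.

### 4.3 Results and Prospects

We take $\sqrt s=30$ TeV, $\mathcal L=100$ ab$^{-1}$ and $\sqrt{\hat s}>2$ TeV. Write $\tau=1/225$ and $\ell=\ln(1/\tau)$. Over $x_1x_2>\tau$, with $d\mu=dx_1dx_2/(x_1x_2)$,

$$\int\bar x_1\bar x_2\,d\mu=\tfrac12\ell^2-2\ell+3-\tau(\ell+3)=6.80,$$

$$\int(\bar x_1\bar x_2)^3d\mu=\tfrac12\ell^2-\tfrac{11}3\ell+\tfrac{97}{12}-9\tau\ell+O(\tau^2\ell)=2.67,$$

$$\int\frac{d\mu}{\hat s}=\frac{\ell-1+\tau}{\tau s}=1.105\ {\rm TeV}^{-2}.$$

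The cut $x_i<0.9$ lowers the first integral by less than 0.05 and the second negligibly. It can only lower the third, which bounds the background.

For $WWh$ we follow [1] in assuming ideal longitudinal tagging, all $W$ decays, and $h\to b\bar b$ with ${\rm BR}=0.58$. Then $\nu=90.5$. We sum $T_+$ over the cells with equal weights, and $T_-$ with weights $\sqrt{\hat s}\,(\bar x_1\bar x_2)^{3/2}$. Equations (11) and (12) give

$$n_2\ge243,\qquad n_0\le10.1,\qquad I\equiv\frac{(\partial_{c_6}E\,T_-)^2}{{\rm Var}_0T_-}\ge65.\tag{15}$$

For $hhh$ we follow [6] in counting all decays. Then $\nu=58.5$, $n_2\ge173$ and $n_0\le0.79$.

We quote two significances:

$$\mathcal S_0^2=Ic_6^2+\frac{n_2^2c_6^4}{n_0},\qquad\mathcal S_c=\frac{n_2c_6^2}{\sqrt{n_0+n_2c_6^2}}.$$

The first is the measure of [1], signal divided by the SM fluctuation. The second uses only $T_+$ and includes the signal fluctuation. It remains meaningful for small counts. Indeed, for nonnegative weights the Chernoff bound shows that $T_+$ falls to its SM mean or below with probability at most $e^{-\mathcal S_c^2/2}$.

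**Table 1.** Allowed ranges at 30 TeV with 100 ab$^{-1}$. Our limits are rounded outward.

| Parameter | Analysis | $1\sigma$ | $2\sigma$ |
|---|---|---|---|
| $c_6$ ($WWh$) | Ref. [1], $\mathcal S_0$ | $[-0.23,0.18]$ | $[-0.31,0.26]$ |
| | This work, $\mathcal S_0$ | $\pm0.094$ | $\pm0.15$ |
| | This work, $\mathcal S_c$ | $\pm0.13$ | $\pm0.19$ |
| $c_6$, linear order | From the rates of [1] | $\pm0.9$ | $\pm1.8$ |
| | This work, $T_-$ | $\pm0.13$ | $\pm0.25$ |
| $\delta_4$ ($hhh$) | From Ref. [6], $\mathcal S_0$ | $[-0.16,0.32]$ | $[-0.26,0.47]$ |
| | This work, $\mathcal S_c$ | $\pm0.14$ | $\pm0.24$ |

The linear entry for [1] uses its SM cross section, 15.8 ab, and the slope 0.575 ab obtained from its values at $c_6=\pm2$. The entry for [6] is computed from its Table 4, using the two mass bins separated at 1 TeV.

**Check of the normalization.** For $M_{hhh}>1$ TeV, Eq. (9) gives 3.68 ab for the coefficient of $\delta_4^2$. The complete tree-level result of [6] is 3.25 ab. The two agree to 13% at a mass cut half as high as ours.

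**Limitations.**

- Power corrections have not been computed. The interference with the all-longitudinal SM amplitude displaces the intervals at order $\delta$. The SM also has an asymmetry of this order, which an analysis must subtract. As a test of stability, doubling the SM variances and reducing both signals by 20% changes the $\mathcal S_0$ limits to 0.14 and 0.21.
- Measuring $\mathbf P$ in practice requires hadronic $W$ decays. Keeping only these, with ${\rm BR}=0.45$, gives $\mathcal S_0$ limits of 0.13 and 0.19.
- Detector effects, reducible backgrounds and electroweak radiation are omitted. Our numbers should therefore be compared with [1,6] rather than [4].
- At 10 TeV with 20 ab$^{-1}$ we have $n_2\approx11$, and the numerical gain disappears.
- Higgs pair production, with a percent-level trilinear measurement at 30 TeV [13], remains the stronger probe of $c_6$, at about 0.02. It does not probe $\delta_4$ at tree level.

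## 5 Conclusions

The transverse amplitudes that dominate $2\to3$ VBS in the SM have the simple forms (6) and (7). Their interference with the Higgs potential is observable without detecting either neutrino, and it grows with energy at linear order in $c_6$. Together with a weighted rate, it gives a sensitivity within a fixed factor of the optimum at any luminosity.

At 30 TeV this halves the allowed range of $c_6$ found in [1], improves the linear sensitivity sevenfold, and narrows the range of the quartic coupling. Our weights were chosen to be integrable by hand. A full matrix-element analysis could optimize them and determine the power corrections.

## Appendix A: Phase-Space Averages

**Squares of polynomials.** Massless three-body phase space is the invariant measure on orthonormal pairs $u,v\in\mathbb C^3$. Let $Q$ be a polynomial in the $u_j,v_j$ of degree $2N$. The Faraut–Korányi formula [14] for $2\times3$ matrices states that

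$$\langle|Q|^2\rangle=\sum_J\frac{2\,\|Q_J\|^2}{(N+J+2)!\,(N-J+1)!}.$$

Here $Q_J$ is the spin-$J$ part of $Q$ under spatial rotations. In the norm $\|\cdot\|$, monomials are orthogonal and $\|\prod u_j^{a_j}v_j^{b_j}\|^2=\prod a_j!\,b_j!$.

The raising operator $E=\sum u_j\partial_{v_j}$ multiplies the squared norm of a component with spin $J$ and projection $m$ by $(J-m)(J+m+1)$. The norms $\|E^kQ\|^2$ therefore determine all $\|Q_J\|^2$ through a triangular system.

For $WWh$ we have $\omega=|\Pi|$, where

$$\Pi=v_-^6v_+^6v_h^4\;w_-^2w_+^2w_h(w_--w_+)(w_--w_h)(w_+-w_h).$$

By (6), the coefficients of $w_-^iw_+^jw_h^k$ in $\Pi F/(v_-^6v_+^6v_h^4)$ are:

| $ijk$ | coefficient | $ijk$ | coefficient | $ijk$ | coefficient |
|---|---|---|---|---|---|
| 540 | $1$ | 432 | $5+2\alpha-\beta$ | 324 | $2\alpha$ |
| 531 | $-2-\alpha+\beta$ | 423 | $-4-3\alpha+2\beta$ | 243 | $2\alpha$ |
| 522 | $1+\alpha-2\beta$ | 414 | $1-\beta$ | 234 | $-2\alpha$ |
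| 513 | $\beta$ | 342 | $-3\alpha$ | | |
| 441 | $-2+\alpha$ | 333 | $\alpha$ | | |

This polynomial has $m=1$ and is annihilated by $E^5$. For $k=0,\dots,4$,

$$\|E^k\Pi F\|^2=8.1145\times10^5,\ \ 8.0859\times10^6,\ \ 9.5286\times10^7,\ \ 7.8236\times10^8,\ \ 2.1028\times10^9 .$$

For $hhh$ we have $\omega=|D|^2$ with $D=\prod u_jv_j$. The same procedure gives all the spin components needed.

| $Q$ | $N$ | $J$ | $\lVert Q_J\rVert^2$ | Average obtained |
|---|---|---|---|---|
| $\Pi$ | 8 | 1, 3, 5 | 30149, 24269, 5486 | $\langle\omega^2\rangle$, $WWh$ |
| $\Pi F$ | 8 | 1, 2, 3, 4, 5 | 189826, 118903, 201570, 283769, 17384 | $J_2$, $WWh$ |
| $D$ | 3 | 1, 3 | 3/5, 2/5 | $\langle\omega\rangle$, $hhh$ |
| $D^2$ | 6 | 0, 2, 4, 6 | 3.657, 27.43, 17.95, 14.96 | $\langle\omega^2\rangle$, $hhh$ |
| $D^2F$ | 6 | 2, 3, 4, 6 | 80.11, 27, 0.617, 57.42 | $J_2$, $hhh$ |

**The remaining $WWh$ averages.** Take $\mathbf n$ along the real axis and write

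$$(u_h,v_h)=\sqrt\xi\,(a,b),$$
$$(u_-,v_-)=y\,(ca-dbt,\ cb+dat),\qquad(u_+,v_+)=y\,(da+cbt,\ db-cat).$$

Here $a^2+b^2=c^2+d^2=1$, $y^2=1-\xi$ and $t=e^{i\gamma}/y$. The variables $a^2$, $c^2$ and $\gamma$ are uniform, and the Higgs energy fraction $\xi$ has density $2\xi$.

Set $\kappa=abcd$ and $\chi=(a^2-b^2)(d^2-c^2)$. Then $\omega=\xi^2y\kappa|U|^2$, where

$$U=u_+v_+u_-v_-=y^4\sum_jU_jt^j,\qquad U_j=\big(\kappa^2,\ \kappa\chi,\ 2\kappa^2-\tfrac{1-\chi^2}4,\ \kappa\chi,\ \kappa^2\big).$$

Substitution in (6) gives

$$\kappa UF=y^4\big(\kappa-\tfrac{1-\chi}2t+\kappa t^2\big)\sum_je_jt^j\equiv y^4\sum_jG_jt^j,$$

with

$$\begin{aligned}
e_0&=a^3bc^2(\alpha d^2-\beta c^2d^2-c^2),\\
e_1&=a^2cd\,\{\alpha[b^2c^2+d^2(1+a^2)]+\beta c^2(a^2c^2+2b^2d^2)+c^2(d^2+b^2-a^2)\},\\
e_2&=abc^2d^2\{\alpha(1+a^2)-\beta(2a^2c^2+b^2d^2)+a^2+c^2-d^2\},\\
e_3&=b^2c^3d^3(\beta a^2-1).
\end{aligned}$$

Averaging over $\gamma$ leaves

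$$\langle\omega\rangle=\sum_j\langle\xi^2y^{9-2j}\rangle\langle\kappa U_j^2\rangle,\qquad J_1=\sum_j\langle\xi^2y^{9-2j}\rangle\langle U_jG_j\rangle .$$

Each factor is a sum of Beta integrals:

| $j$ | $\frac{315}{64}\langle\xi^2y^{9-2j}\rangle$ | $\frac{2^{20}}{\pi^2}\langle\kappa U_j^2\rangle$ | $\frac{122880}{\pi}\langle U_jG_j\rangle$ |
|---|---|---|---|
| 0 | 63/2431 | 25 | $-14+10\alpha-5\beta$ |
| 1 | 7/143 | 16 | $-24+12\alpha-8\beta$ |
| 2 | 15/143 | 452 | $12+440\alpha+310\beta$ |
| 3 | 3/11 | 16 | $8+20\alpha-16\beta$ |
| 4 | 1 | 25 | $35+30\alpha-25\beta$ |

## Appendix B: Recoil Averages

Set $m_W=1$. Introduce a Feynman parameter $y\in[0,1]$ and define

$$z=y(1-y),\qquad q=16z,\qquad M=(1-y)\bar x_1+y\bar x_2,\qquad\Delta=M+zP^2 .$$

Combining the denominators of $d\pi_1d\pi_2$ gives $(y,\mathbf P)$ the density $2\bar x_1\bar x_2z/(\pi\Delta^3)$. The individual momenta are $\mathbf k_1=y\mathbf P+\mathbf l$ and $\mathbf k_2=(1-y)\mathbf P-\mathbf l$, where $\mathbf l$ is isotropic with mean square $\Delta/2$.

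With $\phi=(1+\sqrt5)/2$, we need

$$I_1=\int_0^1\frac{dy}{1+q}=\frac{3\ln\phi}{2\sqrt5}=0.32281,\qquad I_2=\int_0^1\frac{dy}{(1+q)^2}=\frac{1+I_1}{10}=0.13228 .$$

**Acceptance.** Each $\mathbf k_i$ is $\sqrt{\bar x_i}$ times a vector with radially decreasing density. By Anderson's inequality [15], the probability that their sum lies in a centred disc decreases with each scale factor. Hence $\langle\Theta\rangle$ is smallest at $x_i=0$, where it equals $1-I_2$.

**Asymmetry.** Only the components of $\mathbf k_i$ along $\mathbf n$ survive the angular average. The coefficient of $g^3J_1/\sqrt{\hat s}$ in (11) is

$$\frac2\pi\int_0^1dy\int_0^4dP\,\frac{2zP^2(M+\bar x_1\bar x_2)}{(M+zP^2)^3}.$$

Use $M+\bar x_1\bar x_2\ge2\sqrt{M\bar x_1\bar x_2}$, rescale $P$ by $\sqrt M$, and note that $M\le1$. The integral is then at least $\sqrt{\bar x_1\bar x_2}$ times its value at $x_i=0$. That value is

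$$\frac2\pi\Big[2I_1-4I_2+\int_0^{\pi/2}\arctan(2\sin\vartheta)\,d\vartheta\Big]=\frac2\pi\Big[2I_1-4I_2+\frac{\pi^2}6-\frac32\ln^2\phi\Big]=0.9002 .$$

**Variance.** Integration over $P<4$ gives

$$\langle\Theta\,\mathbf k_1\cdot\mathbf k_2\rangle=-\bar x_1\bar x_2\int\frac{q\,dy}{(M+q)^2},\qquad\langle\Theta\,\mathbf k_1^2\rangle=\bar x_1\bar x_2\int\frac{q\,dy}{(M+q)^2}\Big(1+\frac{16y}M\Big).$$

For $\mathbf k_2^2$, replace $16y$ by $16(1-y)$.

Write $Y=\sum\mathbf k_i\cdot\mathbf a_i$. Then $|\mathbf a_i|^2=f_i|A_i|^2/\bar x_i^2$, with $f_i=(1+\bar x_i^2)/2$. Bounding the cross term by Cauchy–Schwarz shows that (11) holds with $K$ replaced by

$$\frac12\int_0^1\frac{q\,dy}{(M+q)^2}\left[\frac{16\big(y\bar x_2^2f_1+(1-y)\bar x_1^2f_2\big)}M+\big(\bar x_2\sqrt{f_1}+\bar x_1\sqrt{f_2}\big)^2\right].$$

At $x_i=0$ this equals $10(I_1-I_2)<1.906$.

In general, label the beams so that $r=\bar x_1/\bar x_2\in[0.1,1]$. Use $q/(M+q)^2\le1/(4M)$, $f_1\le(1+r^2)/2$ and $f_2\le1$. The two terms of the integral are then at most

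$$\frac{2\big[(1+r)\ln(1/r)-(1-r)^2\big]}{1-r}\qquad\text{and}\qquad\frac{(1+3r^2)\ln(1/r)}{4(1-r)}\le\frac{1+3r^2}{4\sqrt r}.$$

The last expression is convex and at most 1 at both endpoints, so the second term is at most 1.

The first term is at most 4 exactly when $\psi(r)=(1-r)(3-r)/(1+r)+\ln r\ge0$. The derivative of $\psi$ has the sign of $(r-1)(r^2+4r-1)$, so $\psi$ first rises and then falls. Since $\psi(0.1)>0$ and $\psi(1)=0$, it is nonnegative throughout. Therefore $K=5/2$ suffices.
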